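# A short proof that ΓU₃(ℓ) is a Galois group over ℚ for ℓ ≢ 1, 25, 121 (mod 168)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chidambaram and Goodman proved, with computer assistance, that the group $\Gamma\mathrm U_3(\ell)$ of unitary semisimilitudes is a Galois group over $\mathbb Q$ for every prime $\ell\not\equiv1,25,121\pmod{168}$. We give a short proof by hand. It uses one rigid pair of $3\times3$ matrices and two Picard curves, and no classification of subgroups.

## 1. Introduction

Let $\ell$ be a prime, $F=\mathbb F_{\ell^2}$ and $\bar z=z^\ell$. Let $V$ be a three-dimensional $F$-space with a nondegenerate Hermitian form $h$; this is unique up to isometry. The group $\Gamma=\Gamma\mathrm U_3(\ell)$ consists of the bijections $g$ of $V$ that are semilinear with respect to some $\phi\in\operatorname{Aut}F$ and satisfy
$$h(gv,gw)=\mu(g)\,\phi(h(v,w))$$
for some constant $\mu(g)\in\mathbb F_\ell^\times$.

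**Theorem** (Chidambaram–Goodman [CG]). *If $\ell\not\equiv1,25,121\pmod{168}$, then $\Gamma\mathrm U_3(\ell)$ is a Galois group over $\mathbb Q$.*

### Previous work

The only earlier proof I know is that of [CG]. It determines the action of inertia at $\ell$ on the torsion of abelian threefolds with imaginary multiplication, using Hecke characters and Raynaud's theorem on finite flat group schemes. It then goes through the maximal subgroups of the unitary similitude group and devises a test to exclude each type. The tests are run by computer on four curves of genus three, whose extra endomorphisms must also be certified.

Related groups were studied earlier. Malle [Ma] realised $\mathrm{PSU}_3(\ell)$ by rigidity for $\ell$ in certain congruence classes. Achter and Pries [AP] computed the geometric monodromy of cyclic triple covers of the line. Upton [Up], Goodman [Go] and Nesterov [Ne] obtained large unitary Galois images from cyclic covers. None of these results is used here.

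### What is new

The contribution is the proof, which covers every prime in the Theorem.

- A counting argument (Lemma 1) replaces the list of maximal subgroups and the tests attached to it.
- For $\ell\not\equiv2\pmod3$, we split $\Gamma$ as a fibre product. An elliptic curve realises one factor, and a single rigid pair of matrices realises the other.
- For odd $\ell\equiv2\pmod3$, we use the curves $y^3=f(x)$, whose extra automorphism is visible. One such curve gives irreducibility. A second gives both a transvection and the determinant.

The rigidity method is classical, and the use of a generator fixing a hyperplane goes back to Belyi [Be]. Obtaining transvections from semistable reduction is familiar from [Ha, Go], and determinants are computed by degeneration in [Ne].

Our fields come from Hilbert's irreducibility theorem. We therefore do not recover the algorithms of [CG] or their statements about particular curves.

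### Reduction to two propositions

**Proposition A.** *Let $\ell\not\equiv2\pmod3$ be odd, and inert in one of $\mathbb Q(i)$, $\mathbb Q(\sqrt{-2})$, $\mathbb Q(\sqrt{-7})$. Then $\Gamma$ is a Galois group over $\mathbb Q$.*

**Proposition B.** *Let $\ell\equiv2\pmod3$ be odd. Then $\Gamma$ is a Galois group over $\mathbb Q$.*

*Proof of the Theorem.* The group $\Gamma\mathrm U_3(2)$ has order $2^4 3^4$, so it is soluble. As in [CG], we apply Shafarevich's theorem that every finite soluble group is a Galois group over $\mathbb Q$ [Sh].

The primes $3$ and $7$ are inert in $\mathbb Q(i)$ and fall under Proposition A. An odd prime covered by neither proposition is therefore $1$ modulo $3$, $1$ modulo $8$, and $1$, $2$ or $4$ modulo $7$. That is, it is $1$, $25$ or $121$ modulo $168$. ∎

From now on $\ell$ is odd. We write $G_k$ for the absolute Galois group of a field $k$, and $\pi_1$ for the étale fundamental group. We use Hilbert's theorem in the following form [Se2, Ch. 3].

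> Let $B$ be a nonempty open subset of an affine space over $\mathbb Q$. A continuous surjection from $\pi_1(B)$ to a finite group remains surjective after composition with the section $G_{\mathbb Q}\to\pi_1(B)$ given by a suitable rational point.

## 2. Two lemmas

Let $C\subset\Gamma$ be the subgroup of linear maps, which has index two, and let $S=\mathrm{SU}_3(\ell)$. Define a homomorphism
$$\nu\colon C\to F^\times,\qquad \nu(g)=\det(g)/\mu(g).$$
Since $\det(g)\overline{\det(g)}=\mu(g)^3$, we have $\nu\bar\nu=\mu$. Hence
$$\ker\nu=S.\tag{1}$$

We recall some textbook facts [Gr, Chs. 10–11].

- The plane $\mathbb P(V)$ has $\ell^3+1$ isotropic points. Two distinct ones are never orthogonal, and the line through them contains exactly $\ell+1$ isotropic points.
- A *transvection* is a unipotent $t\in C$ with $t-1$ of rank one. The transvections are the maps $v\mapsto v+\tau h(v,e)e$, where $e\neq0$ is isotropic and $\bar\tau=-\tau\ne0$. The point $Fe$ is the *centre* of $t$. The transvections with a given centre, together with the identity, form a group of order $\ell$.
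- The group $S$ is perfect and is generated by the transvections. Its central elements are scalars.

The first lemma is classical, and can be extracted from Mitchell's classification [Mi]. We prove it directly.

**Lemma 1.** *Let $G\le C$. If the centres of the transvections in $G$ span $V$, then $G\supseteq S$. In particular, this holds if $G$ is irreducible and contains a transvection.*

*Proof.* Call a set of isotropic points *closed* if, with any two distinct points, it contains all isotropic points on the line through them. Suppose that $X\subsetneq Y$ are closed, and take $R\in Y\smallsetminus X$. The lines joining $R$ to the points of $X$ are distinct, and each contains $\ell$ points of $Y$ other than $R$. Thus
$$|Y|>\ell\,|X|.\tag{2}$$

Let $\Omega$ be the set of centres of transvections in $G$, and let $P\neq Q$ lie in $\Omega$. A transvection in $G$ with centre $P$ has prime order $\ell$, preserves $\Omega$ and the line $PQ$, and moves $Q$. The orbit of $Q$ under it therefore consists of all $\ell$ isotropic points of $PQ$ other than $P$. So $\Omega$ is closed.

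Since $\Omega$ spans $V$, it properly contains the closed set of isotropic points on $PQ$. By (2), $|\Omega|>\ell(\ell+1)$. If $\Omega$ missed an isotropic point, a second use of (2) would give $\ell^3+1>\ell^2(\ell+1)$, which is false. So $G$ contains a transvection with each centre. It therefore contains all transvections, and hence $S$.

For the last assertion, note that the span of $\Omega$ is $G$-stable. ∎

**Lemma 2.** *Let $E/\mathbb Q$ be an elliptic curve with complex multiplication by the ring of integers $\mathcal O_M$ of an imaginary quadratic field $M$. Suppose that $\ell$ is inert in $M$ and that $E$ has good reduction at $\ell$. Then $E[\ell]$ affords a surjection*
$$\psi\colon G_{\mathbb Q}\to F^\times\rtimes\operatorname{Aut}F\qquad\text{with}\qquad\psi^{-1}(F^\times)=G_M.$$

*Proof.* The group $E[\ell]$ is one-dimensional over $\mathcal O_M/\ell\cong F$. Elements of $G_M$ act linearly, and the other elements of $G_{\mathbb Q}$ act antilinearly. By Deuring's criterion, the reduction at the inert prime $\ell$ is supersingular. At a prime of good supersingular reduction, inertia acts on $E[\ell]$ with image cyclic of order $\ell^2-1$ [Se1, §1.11, Prop. 12]. This inertia group lies in $G_M$, so $G_M$ maps onto $F^\times$. ∎

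We use the following standard curves. Each has good reduction at every prime unramified in $M$.

| $M$ | $E$ |
|---|---|
| $\mathbb Q(i)$ | $y^2=x^3-x$ |
| $\mathbb Q(\sqrt{-2})$ | $y^2=x^3+4x^2+2x$ |
| $\mathbb Q(\sqrt{-7})$ | $y^2+xy=x^3-x^2-2x-1$ |
| $\mathbb Q(\sqrt{-3})$ | $y^3=x^3+1$ |

## 3. Proof of Proposition A

For $a\in F$, an *$a$-pair* is a pair $(u,t)$ of elements of $S$ such that $u$ is unipotent, $t$ is a transvection, and $\operatorname{tr}(ut)=a$.

**Lemma 3.** *Let $a\neq\bar a$. Then $a$-pairs exist, any two are conjugate by an isometry of $V$, and each generates $S$.*

*Proof.* Let $(u,t)$ be an $a$-pair. Since $u$ has $\ell$-power order, it fixes one of the $\ell^3+1$ isotropic points, say $Fe_1$. Let $Fe_3$ be the centre of $t$. These points differ. Otherwise $u$ and $t$ would both be unitriangular for the flag $Fe_1\subset e_1^\perp$, giving $a=3$.

So we may choose a basis $e_1,e_2,e_3$ in which $h(v,w)=v_1\bar w_3+v_2\bar w_2+v_3\bar w_1$. In this basis
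$$u=\begin{pmatrix}1&x&y\\0&1&-\bar x\\0&0&1\end{pmatrix},\qquad t=\begin{pmatrix}1&0&0\\0&1&0\\ \tau&0&1\end{pmatrix},\qquad y+\bar y=-x\bar x,\quad \bar\tau=-\tau\neq0.$$
Thus $a=3+\tau y$ and $\bar a-a=\tau x\bar x$, so $x\ne0$. Replacing $e_1,e_3$ by $xe_1,\bar x^{-1}e_3$ preserves the formula for $h$ and gives
$$x=1,\qquad \tau=\bar a-a,\qquad y=\frac{a-3}{\bar a-a}.$$
This proves uniqueness up to isometry. Conversely, these values satisfy $y+\bar y=-1$ and define an $a$-pair.

Finally, the vectors $e_3,ue_3,u^2e_3$ span $V$, and they represent the centres of $t$, $utu^{-1}$, $u^2tu^{-2}$. By Lemma 1, $u$ and $t$ generate $S$. ∎

Now let $\ell$ be as in Proposition A, and let $M$ be one of the three fields in which it is inert.

**Step 1: splitting the group.** On scalars, $\nu(z)=z^{2-\ell}$. This is a bijection of $F^\times$, because $\gcd(\ell-2,\ell^2-1)=\gcd(\ell-2,3)=1$. By (1), $C=S\times F^\times$. In particular, $S$ has trivial centre.

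Let $\kappa$ be coordinatewise conjugation in a basis as above. Then
$$\Gamma=(S\times F^\times)\rtimes\langle\kappa\rangle .$$
This is the fibre product over $\langle\kappa\rangle$ of the groups $A=S\rtimes\langle\kappa\rangle$ and $F^\times\rtimes\langle\kappa\rangle$. Lemma 2 realises the second group. We now realise $A$.

**Step 2: choosing the trace.** The field $M$ is generated by a sum $\alpha=\xi_1+\xi_2+\xi_3$ of three roots of unity with product $1$. With $\zeta_n=e^{2\pi i/n}$, take:

| $M$ | $(\xi_1,\xi_2,\xi_3)$ | $\alpha$ |
|---|---|---|
| $\mathbb Q(i)$ | $(i,\ i,\ -1)$ | $-1+2i$ |
| $\mathbb Q(\sqrt{-2})$ | $(\zeta_8,\ \zeta_8^3,\ -1)$ | $-1+\sqrt{-2}$ |
| $\mathbb Q(\sqrt{-7})$ | $(\zeta_7,\ \zeta_7^2,\ \zeta_7^4)$ | $(-1+\sqrt{-7})/2$ |

Let $a$ be the image of $\alpha$ in $\mathcal O_M/\ell=F$. Since $\alpha-\bar\alpha$ is prime to $\ell$, we have $a\ne\bar a$.

By Lemma 3 and Step 1, $S$ acts simply transitively by conjugation on the $a$-pairs. The element $\kappa$ exchanges $a$-pairs and $\bar a$-pairs. Hence
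$$A\text{ acts simply transitively on the set of all }a\text{-pairs and }\bar a\text{-pairs.}\tag{3}$$

Fix an $a$-pair $(u,t)$. Since $ut\in S$, its characteristic polynomial is $X^3-aX^2+\bar aX-1$. This is the reduction of $\prod_j(X-\xi_j)$, so the eigenvalues of $ut$ are the reductions of the $\xi_j$ at a prime above $\ell$.

Let $n\colon G_{\mathbb Q}\to\widehat{\mathbb Z}^\times$ be the cyclotomic character. Since $\sum_j\xi_j^{n(\sigma)}=\sigma(\alpha)$, we get
$$\operatorname{tr}\big((ut)^{n(\sigma)}\big)=\begin{cases}a&\text{if }\sigma\in G_M,\\ \bar a&\text{otherwise.}\end{cases}\tag{4}$$

**Step 3: rigidity.** Put $\Pi=\pi_1(\mathbb P^1_{\mathbb Q}\smallsetminus\{0,1,\infty\})$ and $\Delta=\ker(\Pi\to G_{\mathbb Q})$. Riemann's existence theorem and the branch cycle lemma say the following [MM, Ch. I, §§1–2].

> The group $\Delta$ is free profinite on two generators $\gamma_0,\gamma_1$ such that, for each $\sigma\in\Pi$ and each $\gamma\in\{\gamma_0,\gamma_1,\gamma_0\gamma_1\}$, the element $\sigma\gamma\sigma^{-1}$ is conjugate in $\Delta$ to $\gamma^{n(\sigma)}$.

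Define a surjection $\rho\colon\Delta\to S$ by $\gamma_0\mapsto u$ and $\gamma_1\mapsto t$. For $\sigma\in\Pi$, the element $\rho(\sigma\gamma_0\sigma^{-1})$ is unipotent and $\rho(\sigma\gamma_1\sigma^{-1})$ is a transvection. The trace of their product is given by (4). By (3), there is a unique $g_\sigma\in A$ with
$$\rho(\sigma\gamma\sigma^{-1})=g_\sigma\,\rho(\gamma)\,g_\sigma^{-1}\qquad\text{for all }\gamma\in\Delta .$$
Moreover, $g_\sigma\in S$ exactly when $\sigma$ fixes $M$.

By uniqueness, $\sigma\mapsto g_\sigma$ is a continuous homomorphism extending $\rho$. Its image properly contains $S$, so it equals $A$. Hilbert's theorem now gives a surjection $\varphi\colon G_{\mathbb Q}\to A$ with $\varphi^{-1}(S)=G_M$.

**Step 4: conclusion.** Take $\psi$ from Lemma 2 for the same field $M$. By Step 1, $(\varphi,\psi)$ is a homomorphism $G_{\mathbb Q}\to\Gamma$. The image of $G_M$ is a subgroup of $S\times F^\times$ that projects onto both factors. Its commutator subgroup is $S\times1$, because $S$ is perfect. So $G_M$ maps onto $S\times F^\times$, and $G_{\mathbb Q}$ maps onto $\Gamma$. ∎

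## 4. Proof of Proposition B

Now let $\ell\equiv2\pmod3$ and $\ell\geq5$. Here $F^\times S$ has index three in $C$, so the splitting of §3 is unavailable. Let $\omega$ be a primitive cube root of unity, put $M=\mathbb Q(\omega)$, and identify $F$ with $\mathbb Z[\omega]/\ell$.

**Step 1: the family.** Let $B\subset\mathbb A^5_{\mathbb Q}$ be the open set of separable polynomials $f$ of degree four. The equation $y^3=f(x)$ defines a family of smooth plane quartics $X_f$ over $B$. Their Jacobians $J_f$ have dimension three. The group $\pi_1(B)$ acts on the $\ell$-torsion $V$ of a geometric fibre. Let $G$ be its image, and let $G_0$ be the image of $\pi_1(B_M)$.

The quotient of $X_f$ by $\iota\colon(x,y)\mapsto(x,\omega y)$ is $\mathbb P^1$, so $1+\iota+\iota^2=0$ on $J_f$. Letting $\omega$ act as $\iota$ makes $V$ a three-dimensional $F$-space. Elements of $\pi_1(B_M)$ act linearly, and the other elements of $\pi_1(B)$ act antilinearly.

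Write the Weil pairing additively as $\langle\ ,\ \rangle\colon V\times V\to\mathbb F_\ell$. The action of $\pi_1(B)$ multiplies it by the mod $\ell$ cyclotomic character $\chi$. The pairing is $\iota$-invariant, so $\langle zv,w\rangle=\langle v,\bar zw\rangle$ for $z\in F$. With $\delta=\omega-\bar\omega$, it follows that
$$h(v,w)=\langle\delta v,w\rangle+\delta\langle v,w\rangle$$
is a nondegenerate Hermitian form. We have $h(gv,gw)=\chi(g)h(v,w)$ for linear $g$, and $h(gv,gw)=-\chi(g)\overline{h(v,w)}$ for antilinear $g$.

Thus $G\subseteq\Gamma$, and $G_0=G\cap C$ has index two in $G$. By Hilbert's theorem it suffices to show that $G_0=C$.

For any field $k\supseteq M$, a point $f\in B(k)$ gives a map $G_k\to\pi_1(B_M)$. This identifies the image of $G_k$ on the Hermitian space $J_f[\ell]$ with a subgroup of $G_0$. We use two such points.

**Step 2: $G_0$ is irreducible.** Take $k=M(s)$ and $f=x^4+sx$. Choose $r$ and $\zeta$ with $r^9=s$ and $\zeta^3=\omega$. The map $(x,y)\mapsto(r^3x,r^4y)$ is an isomorphism $X_{x^4+x}\to X_f$ commuting with $\iota$. Use it to identify $V$ with $J_{x^4+x}[\ell]$, whose points are defined over $\overline{\mathbb Q}$.

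An element of $G_k$ that fixes $\overline{\mathbb Q}$ and sends $r$ to $\zeta r$ acts on $V$ as the curve automorphism
$$g\colon(x,y)\mapsto(\zeta^3x,\zeta^4y).$$
Note that $g^3=\iota$. Let $b$ be the action of an element of $G_k$ that fixes $r$ and sends $\zeta$ to $\zeta^4$. Then $g,b\in G_0$ and
$$bgb^{-1}=g^4=\omega g .$$
Taking determinants on a $G_0$-stable subspace of dimension $d$ gives $\omega^d=1$ in $F$. So $d$ is $0$ or $3$.

**Step 3: $G_0$ contains a transvection, and $\nu(G_0)=F^\times$.** Take $k=M((s))$, with inertia group $I\subset G_k$. We use the standard description of a semistable Jacobian ([BLR, §§9.2, 9.5, 9.6] and [ST, Lemma 2]).

> Suppose that a smooth projective curve over $k$, with Jacobian $J$, has a regular proper model over $M[[s]]$ whose special fibre consists of two smooth geometrically connected curves $Y,Y'$ meeting transversally in $m$ rational points. Then the special fibre of the Néron model of $J$ has component group $\mathbb Z/m$. Its identity component is an extension of $\operatorname{Jac}Y\times\operatorname{Jac}Y'$ by a split torus of dimension $m-1$. Its $\ell$-torsion is $J[\ell]^I$. These identifications respect the actions of $G_k$ and of the automorphisms of the model.

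Take $f=sx^4+x^3+1$. The curve $X_f$ has the model
$$z(y^3-x^3-z^3)=sx^4$$
in $\mathbb P^2$ over $M[[s]]$, and $\iota$ acts on this model. The special fibre is the union of the line $z=0$ and the elliptic curve $E\colon y^3=x^3+z^3$. They meet transversally at the three $M$-points $(1:\omega^j:0)$. The model is regular because $x\ne0$ at these points.

Since $\ell\neq3$, we obtain an exact sequence of $F[G_k]$-modules
$$0\longrightarrow T[\ell]\longrightarrow V^I\longrightarrow E[\ell]\longrightarrow0,\qquad T\cong\mathbb G_m^2 .$$
Both outer terms have order $\ell^2$, so they are one-dimensional over $F$. The group $G_k$ acts on $T[\ell]$ by $\chi$. It acts on $E[\ell]$ through $G_k/I=G_M$, by a character $\theta$ with image $F^\times$ (Lemma 2).

For $\sigma\in G_k$, $v\in V$ and $w\in T[\ell]$, we have
$$\chi(\sigma)\,h(\sigma v,w)=h(\sigma v,\sigma w)=\chi(\sigma)\,h(v,w).$$
So $G_k$ acts trivially on $V/T[\ell]^\perp$. Neither $\chi$ nor $\theta$ is trivial, so the three composition factors of $V$ are
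$$\chi,\qquad\theta,\qquad1 .$$

All three characters are trivial on $I$, so $I$ acts unipotently. Since $\dim_FV^I=2$, some element of $I$ acts as a transvection. Also, on $G_k$ we have
$$\nu=\det/\mu=\chi\theta/\chi=\theta ,$$
so $\nu(G_0)=F^\times$.

**Step 4: conclusion.** By Steps 2 and 3 and Lemma 1, $G_0$ contains $S=\ker\nu$. Since $\nu(G_0)=F^\times$, we get $G_0=C$. ∎
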